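# The bosonic integer quantum Hall wave function in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component bosons in a strong magnetic field can form an integer quantum Hall (IQH) liquid. Its trial state is built from composite fermions in a reversed field and then projected to the lowest Landau level. Here we control this projection, without approximation, for arbitrarily many particles. The state obeys an inverted squeezing rule whose root is the spin-1 valence bond chain. From this we prove that it is a uniform droplet at filling $\nu=2$, and that its neighbors on the Yrast line are uniform at $\nu=3/2,4/3,\dots$. The same holds for the electronic spin singlet at $\nu=2/3$. We then derive both levels of the IQH edge theory from the microscopic inner product. The forward charge modes become free bosons of level 2 and decouple from the backward modes. Backward spin waves of mesoscopic amplitude have the norm prescribed by $SU(2)_1$. No screening hypothesis is used.

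*Introduction.* Interacting bosons can have a quantized Hall response without anyons. Field theory predicts such a phase for two components at $\nu=2$, with a charge mode and a spin mode running in opposite directions along the edge [1]. Exact diagonalization supports this prediction for contact interactions [2].

Graß, Raventós, Lewenstein and Juliá-Díaz [3] examined the problem on a disk. For $N=6$ they matched the incompressible Yrast states to composite fermion (CF) wave functions. For $N=8$ they constructed both edge branches of the IQH state and checked the counting at the first four backward levels. Liabøtrø and Meyer [4] later found a basis that gives the backward counting for every $N$. Nakagawa and Furukawa [5] linked the phase on a thin torus to the Haldane chain, and Zeng [6] recently gave numerical evidence for its multicomponent relatives on a lattice.

These results leave open which fluid the projected wave function describes at large $N$. Flux counting fixes only its angular momentum, and the IQH state occupies twice as many orbitals as a $\nu=2$ droplet needs. Counting also does not determine the inner products of the edge states, which encode the Hall conductance. For chiral states given by conformal blocks, these have been derived from a screening hypothesis [7]. We know of no corresponding result for reversed flux.

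In this Letter we first find the root configuration of the reversed-flux states (Theorem 1) and use it to obtain their density (Theorem 2). We then treat the backward and forward edge branches of the IQH state (Theorems 3 and 4). All statements concern the trial wave functions of Ref. [3] and their extensions to arbitrary $N$.

*System and trial states.* We choose units in which the lowest Landau level (LLL) has orbitals $z^\ell e^{-|z|^2/2}/\sqrt{\pi\ell!}$, so that filling $\nu$ means density $\nu/\pi$. The bosons have $M$ components $\sigma$, called $a,b$ when $M=2$.

In a reversed field, orbital $m$ of the $j$th CF level has polynomial part $z^j\bar z^m$ plus lower terms $z^{j-r}\bar z^{m-r}$. Its angular momentum is $-s$, where $s=m-j$. We occupy the lowest levels of each component, $K\ge2$ levels in all. Level $(\sigma,j)$ holds the orbitals $0\le m<N_{\sigma j}$, with

$$1\le N_{\sigma j}=N/K+O(1),\qquad N_{\sigma,j+1}\le N_{\sigma j}+1 .$$

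By the second condition, row operations remove the lower terms from the Slater determinant $\Phi$. The trial state is

$$\Psi\propto\mathcal P[\Phi\Delta],\qquad \Delta=\det(z_i^k)_{k=0,\dots,N-1},\tag{1}$$

where $\mathcal P$ is the exact LLL projection, $\bar z^mz^k\mapsto\partial^mz^k$. The states $\Psi^{[-1,-1]}$, $\Psi^{[-1,-2]}$ and $\Psi^{[-2,-2]}$ of Ref. [3] have $K=2,3,4$. The first, with $n=N/2$ particles in each component, is the IQH state $\Psi_0$.

Expanding both determinants gives a signed sum over pairings of CF orbitals with powers $z^k$. Each pairing contributes the symmetrized product of the orbitals $\partial^mz^{j+k}=(j+k)!\,z^{k-s}/(k-s)!$. After removing row and column factors we obtain

$$\Psi=\det\left[\binom{k+j}{j}A^\sigma_{k-s}\right]|0\rangle,\qquad A^\sigma_\ell=\frac{a^\dagger_{\sigma\ell}}{\sqrt{\ell!}} .\tag{2}$$

Rows are labeled by $(\sigma,j,m)$ and columns by $k$, and $A^\sigma_\ell=0$ for $\ell<0$. Related determinant forms appear in Ref. [8]. For $M=2$ we write $A_\ell,B_\ell$ for the two families of operators. Distinct monomials in these commuting operators create orthogonal states, of squared norm at least $\prod_i1/\ell_i!$.

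Throughout, $N$ is large in all estimates, and $C,c>0$ are constants independent of $N$. We write $X\lesssim Y$ for $X\le e^{CN\ln N}Y$, and $X\approx Y$ if both directions hold.

*Root configuration.* Order the $s$ values of the rows as $s_0\le\dots\le s_{N-1}$, and set

$$\rho_i=i-s_i,\qquad Z=\prod_i1/\rho_i!\,.$$

The $s_i$ cover an interval of integers containing $0$, so $0\le\rho_0\le\rho_1\le\cdots$.

**Theorem 1.** *The list of angular momenta of every Fock state in $\Psi$ dominates $\rho$. The part of $\Psi$ with angular momenta $\rho$ is nonzero, and $\|\Psi\|^2\ge Z$. For $\Psi_0$ this part is*

$$\pm\prod_{\ell=0}^{n-1}(A_\ell B_{\ell+1}-B_\ell A_{\ell+1})|0\rangle .\tag{3}$$

*Proof.* In any term of (2), the last $r$ columns carry angular momentum at least $\sum_{i\ge N-r}(i-s_i)$. This is the sum of the $r$ largest $\rho_i$, which proves dominance. Equality for all $r$ forces column $i$ to meet a row with $s=s_i$. The root part is therefore the product of the determinants of the diagonal blocks, one for each value of $s$.

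Within a block, different columns contain different variables. Laplace expansion by components thus gives distinct monomials, whose coefficients are products of minors of the Pascal matrix $\binom{k+j}{j}$. That matrix is strictly totally positive, so no block vanishes. Since the coefficients are integers, $\|\Psi\|^2\ge Z$. For $\Psi_0$ the blocks are $2\times2$ and give (3). ∎

The familiar quantum Hall states are squeezed inward from their root [9]. Here the root is the most squeezed configuration. Equation (3) is the valence bond chain of Ref. [10], with occupations $1,2,\dots,2,1$. It is an exact counterpart on the disk of the picture in Ref. [5].

*Density along the Yrast line.* Put $R^2=N/\nu$ and $\zeta_i=z_i/R$. Let $\mu_N=N^{-1}\sum_i\delta_{\zeta_i}$ be a snapshot of all particles, and let $\mu_\circ$ be the uniform probability measure on the unit disk. Their Wasserstein distance $\mathcal W$ is the supremum of $\int f\,d(\mu_N-\mu_\circ)$ over 1-Lipschitz functions $f$.

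**Theorem 2.** *Let $\nu=K/(K-1)$. In the normalized state $\Psi$, for every $\varepsilon>0$,*

$$\operatorname{Prob}(\mathcal W\ge\varepsilon)\le\exp(CN\ln N-cN^2\varepsilon^2).\tag{4}$$

*The same holds for $\mathcal P[\Phi\Delta^p]$ with $\nu=M/(pM-1)$, for each integer $p\ge1$, if each of $M\ge2$ components has $N/M$ particles in its lowest level.*

The case $M=p=2$ is the electronic singlet at $\nu=2/3$.

*Proof.* We begin with $p=1$ and divide the field between the two factors of (1), as in the parton construction [11]. Let $\chi=\hat\Phi\hat\Delta$, where both determinants are formed from normalized orbitals. Those of $\hat\Delta$ belong to the field $\nu$, and those of $\hat\Phi$ to the reversed field $\beta=\nu-1=\nu/K$:

$$\sqrt{\frac{\nu^{k+1}}{\pi k!}}\,z^ke^{-\nu|z|^2/2},\qquad \sqrt{\frac{\beta^{j+m+1}}{\pi j!\,m!}}\,(z^j\bar z^m+\cdots)\,e^{-\beta|z|^2/2}.$$

A Gaussian integral gives

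$$\mathcal P\big[\bar z^mz^ke^{-(\omega-1/2)|z|^2}\big]=\omega^{-k-1}(\partial^mz^k)\,e^{-|z|^2/2}.\tag{5}$$

Taking $\omega=\nu$, we find $\mathcal P\chi=\kappa\Psi$ with

$$\kappa^2=N!\prod_{\rm rows}\frac{\beta^{j+m+1}j!}{\pi\,m!\,\nu^{2j}}\prod_{k<N}\frac{k!}{\nu^{k+1}} .\tag{6}$$

In the $i$th row, both $s_i$ and $m$ equal $i/K+O(1)$. Replacing them by $u_i=\lfloor i/K\rfloor$ changes each factorial by a factor $N^{O(1)}$. Hence

$$\kappa^2Z\approx\prod_{i<N}\binom{i}{u_i}K^{-u_i}(1-1/K)^{i-u_i}\approx1,\tag{7}$$

because each factor is a binomial probability within one step of its mode.

Next, let $G=|\hat\Delta|^2/N!$. Under this probability density the $\zeta_i$ are distributed as Ginibre eigenvalues. Normalized orbitals in a field $\beta$ are bounded by $\sqrt{\beta/\pi}$, so $|\chi|^2\lesssim G$. Here and below, squared moduli are summed over components.

The one-particle kernel of $\mathcal P$ has modulus $2g(z-w)$, where $g(z)=e^{-|z|^2/2}/2\pi$ is a probability density. By Jensen's inequality, $|\mathcal P\chi|^2\le4^Ng^{\otimes N}*|\chi|^2$. Together with (7), this yields the pointwise bound

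$$|\Psi|^2\lesssim Z\,\gamma,\qquad \gamma=g^{\otimes N}*G .\tag{8}$$

Theorem 1 now gives $\|\Psi\|^2\approx Z$, and it suffices to prove (4) for the probability density $\gamma$.

Under $\gamma$, each Ginibre point is displaced by an independent Gaussian $\eta_i$. The undisplaced points satisfy (4) by the Ginibre concentration inequality of Chafaï, Hardy and Maïda [12], which bounds the probability by $\exp(-cN^2\varepsilon^2+\frac12N\ln N+CN)$. The displacements change $\mathcal W$ by at most $(\sum_i|\eta_i|^2/NR^2)^{1/2}$. Since $\mathbb E\,e^{|\eta_i|^2/4}=2$, this exceeds $\varepsilon/2$ with probability at most $2^Ne^{-NR^2\varepsilon^2/16}$. This proves the case $p=1$.

For general $p$ we need a new lower bound on the norm. Fix the component of each particle. The state is then the polynomial $\Psi^{(p)}=\Phi(\partial)\Delta^p$, where $\Phi$ is a product of Vandermonde determinants. We use the norm $\|z^\ell\|^2=\ell!$, and now $s_i=\lfloor i/M\rfloor$.

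By Theorem 1, some rearrangement $\rho'$ of $\rho$ satisfies $\langle z^{\rho'}\Phi(z)|\Delta\rangle\ne0$. By its degree, the antisymmetric part of $z^{\rho'}\Phi(z)$ equals $\theta\Delta$, and $N!\,\theta$ is a nonzero integer. For $F=z^{\rho'}\Delta^{p-1}$ we therefore have

$$|\langle F|\Psi^{(p)}\rangle|=|\theta|\,\|\Delta^p\|^2\ge\frac1{N!}\prod_i(pi)!\,.$$

The polynomial $F$ is a sum of $(N!)^{p-1}$ signed monomials, whose exponent lists are all dominated by $(pi-s_i)_i$. Convexity of $\ln\ell!$ gives $\|F\|^2\lesssim\prod_i(pi-s_i)!$. Hence

$$\|\Psi^{(p)}\|^2\gtrsim Z_p:=\prod_i\frac{(pi)!^2}{(pi-s_i)!}.$$

Now take $\chi=\hat\Phi\hat\Delta^p$ with $\beta=p\nu-1$, and define $\kappa$ by $\mathcal P\chi=\kappa\Psi^{(p)}$. Equation (5) with $\omega=p\nu$ gives

$$\kappa^2Z_p\approx\prod_i\frac{(pi)!}{i!^{\,p}\,p^{pi}}\cdot\binom{pi}{s_i}\frac{\beta^{s_i}}{(p\nu)^{pi}}\approx1 .$$

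The first factor is a central multinomial probability. The second is a binomial probability with mean $i/M$, evaluated at $\lfloor i/M\rfloor$. Since $|\chi|^2\lesssim G$ still holds, the rest of the argument is unchanged. ∎

*Edge of the IQH state.* From now on $M=2$, $N=2n$ and $R^2=n$. The backward states of Ref. [3] are the determinants $\Psi_S$ of the form (2) with an arbitrary set $S=(S_a,S_b)$ of $N$ rows, all with $j=0$ and $m<N$. The ground state has the set $S_0$ of all rows with $m<n$. We define the level $d(S)\ge0$ by $L_z=n^2-d(S)$.

We use Theorem 1 of Ref. [4]: at fixed particle numbers $N_a,N_b$, a basis of the backward states is obtained by keeping $S_b=\{0,\dots,N_b-1\}$ and raising $S_a=\{0,\dots,N_a-1\}$ by a partition in an $N_a\times N_b$ box. At level $d$ the partition has size $d-S_z^2$, where $S_z=(N_a-N_b)/2$. For $d\le n$ this is the counting of $SU(2)_1$.

The charge and spin modes are

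$$Q_k=\sum_i\zeta_i^k,\qquad J_k=\sum_i\sigma_i^z(\partial_i/R)^k,\qquad k\ge1,$$

with $\sigma^z=\pm1$. They change $L_z$ by $+k$ and $-k$, respectively. The polynomial $\sum_i\partial_i^k\Delta$ is antisymmetric and of lower degree than $\Delta$, so it vanishes. Hence [4]

$$Q_k^\dagger\Psi_S=0 .\tag{9}$$

We need an upper and a lower bound on the backward states. The estimate $|\mathcal P\chi|^2\lesssim\gamma$ holds for any choice of rows. With $\beta=1$, Eq. (6) therefore gives, uniformly in $S$,

$$R^{-2d(S)}|\Psi_S|^2\lesssim Z\gamma\,\frac{\prod_{S}w_m}{\prod_{S_0}w_m},\qquad w_m=\frac{m!}{n^m}.\tag{10}$$

For the lower bound we freeze the interior in a root pattern. Choose an integer $1\le T\le n/2$ and put $h=n-T$. If $S$ contains all rows with $m<h$, delete them and lower the other $m$ by $h$. Let $D_S$ be the resulting determinant for $2T$ particles, regarded as a polynomial in the $A_\ell,B_\ell$. For all other $S$ put $D_S=0$. Write $[D]^2$ for the sum of the squared moduli of the coefficients of a polynomial $D$.

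**Lemma.** *For all complex $x_S$,*

$$\Big\|\sum_Sx_SR^{-d(S)}\Psi_S\Big\|^2\ge Z\,e^{-CT^3/n}\Big[\sum_Sx_SD_S\Big]^2 .\tag{11}$$

*Proof.* View $\Psi_S$ as a polynomial in the variables of index below $h$, and extract the coefficient of $B_0\prod_{0<\ell<h}A_\ell B_\ell$.

We claim that, for $r<h$, column $2r$ must take $B_r$ from row $(b,r)$, and column $2r+1$ must take $A_{r+1}$ from row $(a,r)$. Suppose this holds below $r$. The rows with $m<r$ are then used up, so column $2r$ offers only indices $\le r$. The only such factor left is $B_r$. Column $2r+1$ offers only indices $\le r+1$, and those $\le r$ are now exhausted. This leaves row $(a,r)$ and proves the claim.

If one of these rows is missing from $S$, the coefficient vanishes. Otherwise the remaining rows and columns may use only indices $\ge h$. The coefficient is thus $\pm A_h$ times $D_S$ with all indices raised by $h$, and the sign depends only on $N_a$.

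The frozen factors have the indices $\rho_0,\dots,\rho_{2h-1}$. A monomial of $D_S$ has $2T$ indices $\ell<2T$ with sum $T^2-d(S)$, while the rest of the root has sum $T^2$. Since $(h+\ell)!=h!\,n^\ell e^{O(T^2/n)}$, the full monomial has squared norm at least $Z\,n^{d(S)}e^{-CT^3/n}$. Summing over monomials gives (11). ∎

*Backward moving spin waves.* In the $SU(2)_1$ edge theory, $J_k$ corresponds to twice a mode of the spin current. It creates an oscillator with commutator $2k$, so $\exp(\sum_kt_kJ_k)$ should multiply the squared norm of the ground state by $\exp(2\sum_kk|t_k|^2)$. This cannot be read off from the microscopic commutator $[J_k^\dagger,J_k]=-[Q_k^\dagger,Q_k]$, which has the opposite sign.

**Theorem 3.** *Fix $k_0$. There is $c>0$ such that, for all $t\in\mathbb C^{k_0}$ with $|t|\le cN$, the state $\Psi_t=\exp(\sum_kt_kJ_k)\Psi_0$ satisfies*

$$\ln\frac{\|\Psi_t\|^2}{\|\Psi_0\|^2}=2\sum_kk|t_k|^2+O\Big(N\ln N+\frac{|t|^3}{N}\Big).\tag{12}$$

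The relative error vanishes for $\sqrt{N\ln N}\ll|t|\ll N$. Since $\Psi_0$ is a singlet, the same holds for any spin axis.

*Proof.* Let $v(y)=\sum_kt_ky^k$ and $e^{\pm v}=\sum_rc^\pm_ry^r$. Cauchy's estimate gives $|c_r^\pm|\le e^{C|t|}2^{-r}$. Put $T=\lceil C_1(1+|t|)\rceil$ with a large constant $C_1\ge k_0$. For small $c$ we have $T\le n/2$.

The exponential replaces row $(a,m)$ by the sum of the rows $(a,m+r)$ with coefficients $c_r^+R^{-r}$. It acts likewise on the $b$ rows, with $c_r^-$. Let $\Gamma^\pm=(c^\pm_{m'-m})$, where $0\le m<n$ and $m'\ge0$. Denoting its minors by their column sets, the Cauchy–Binet formula gives

$$\Psi_t=\sum_S\Gamma^+_{S_a}\Gamma^-_{S_b}R^{-d(S)}\Psi_S .\tag{13}$$

*Upper bound.* Let $\Omega$ be diagonal, with $\Omega_m=w_m/w_n$ for $n\le m<2n$ and $\Omega_m=1$ otherwise. Then

$$1\le\Omega_{n+r}\le\min(2^r,e^{r^2/n}).$$

Since $w_m$ is smallest at $m=n$, the ratio in (10) is at most $\prod_S\Omega_m$. The sum (13) has at most $4^N$ terms. Cauchy–Schwarz and Cauchy–Binet therefore give

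$$\|\Psi_t\|^2\lesssim Z\prod_\pm\det(\Gamma^\pm\Omega\,\Gamma^{\pm\dagger}).$$

Consider either sign. The maximal minors of $\Gamma$ are Schur functions with power sums $\pm kt_k$. The Cauchy identity [13] thus gives $\det\Gamma\Gamma^\dagger\le\exp\sum_kk|t_k|^2$. Moreover, $\Gamma\Gamma^\dagger$ is the Toeplitz matrix of $|e^{\pm v}|^2$, so its eigenvalues are at least $e^{-C|t|}$.

It follows that the projector $\Theta=\Gamma^\dagger(\Gamma\Gamma^\dagger)^{-1}\Gamma$ obeys $\Theta_{n+r,n+r}\le\min(1,e^{C|t|}4^{-r})$. Hadamard's inequality yields

$$\frac{\det\Gamma\Omega\Gamma^\dagger}{\det\Gamma\Gamma^\dagger}=\det\big(1+\sqrt{\Omega-1}\,\Theta\sqrt{\Omega-1}\big)\le\prod_m\big(1+(\Omega_m-1)\Theta_{mm}\big).$$

The factors with $m\le n+T$ contribute at most $e^{T^3/n}$. The others contribute at most $\exp(e^{C|t|}2^{-T})\le e$. As $\|\Psi_0\|^2\approx Z$, this proves the upper bound.

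*Lower bound.* Apply the lemma to (13). Since $\Gamma^\pm$ is upper triangular with unit diagonal, deleting the rows and columns below $h$ leaves the relevant minors unchanged.

Write $A(y)=\sum_\ell A_\ell y^\ell$, and similarly $B(y)$. By Cauchy–Binet, the polynomial $D=\sum_S\Gamma^+_{S_a}\Gamma^-_{S_b}D_S$ is the $2T\times2T$ determinant with rows $(e^vA)_{k-m}$ and $(e^{-v}B)_{k-m}$, $0\le m<T$. It has degree $2T$ in $4T$ variables, hence at most $2^{6T}$ monomials. Therefore

$$[D]^2\ge2^{-10T}|D(A,B)|^2$$

for any numerical values with $|A_\ell|,|B_\ell|\le2$.

We choose these values by the factorization familiar from Szegő's limit theorem. Let $E_\pm$ be the Taylor polynomial of $e^{\pm v}$ of degree $T$. For large $C_1$,

$$|e^{\mp v}E_\pm-1|\le\tfrac12\quad\text{on }|y|\le1 .$$

The monic polynomial $U(y)=y^T\,\overline{E_+(1/\bar y)}$ then has all its zeros $\alpha_1,\dots,\alpha_T$ in the unit disk. Expanding the logarithm of $\prod_i(1-\alpha_iy)=\overline{E_+(\bar y)}$ gives $\sum_i\alpha_i^k=-k\bar t_k$ for $k\le k_0$.

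Take $A=e^{-v}U$ and $B=e^vE_-$. Both are bounded by $3/2$ on the unit circle, and so are their Taylor coefficients. Now $D$ is the Sylvester resultant of $U$ and $E_-$, so

$$|D(A,B)|=\prod_i|E_-(\alpha_i)|\ge2^{-T}e^{-\operatorname{Re}\sum_iv(\alpha_i)}=2^{-T}e^{\sum_kk|t_k|^2}.$$

Inserting this into (11) proves the lower bound. ∎

*Forward moving charge waves.* For the charge branch we can resolve individual quanta. Let $\mathcal H_d$ be the span of the backward states of level at most $d$. For a finite list $\lambda$ of occupation numbers, put $Q^\lambda=\prod_kQ_k^{\lambda_k}$.

**Theorem 4.** *Fix $d,\lambda,\lambda'$. Uniformly over normalized $\psi,\psi'\in\mathcal H_d$,*

$$\langle Q^\lambda\psi|Q^{\lambda'}\psi'\rangle=\delta_{\lambda\lambda'}\,\langle\psi|\psi'\rangle\prod_k(2k)^{\lambda_k}\lambda_k!+O(\epsilon_N),\qquad\epsilon_N=\sqrt{\frac{\ln N}{N}} .\tag{14}$$

The edge space is thus asymptotically the tensor product of the backward space with the Fock space of a $U(1)$ current of level 2. The idea of obtaining the level from a commutator of LLL operators goes back to Ref. [14]. Theorem 2 allows us to justify replacing that commutator by a number.

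*Proof.* We first show that (4) holds for $\psi$. Expand $\psi=\sum_Sx_SR^{-d(S)}\Psi_S$ in the basis of Ref. [4], and apply the lemma with $T=d+1$. The resulting $D_S$ belong to the same basis for $2T$ particles. They are therefore linearly independent and do not depend on $N$. Equation (11) gives $Z\max_S|x_S|^2\le C$, and (10) then gives $|\psi|^2\lesssim\gamma$, which implies (4).

Call a configuration good if $\mathcal W\le C\epsilon_N$ and all $|\zeta_i|\le3$. Only orbitals $\ell<N$ are occupied, so $|z_i|^2$ follows a mixture of gamma distributions of shape at most $N$. Hence each fixed moment of $|\zeta_i|$ is bounded, and $|\zeta_i|>3$ has exponentially small probability. For large $C$, bad configurations have probability $O(e^{-cN})$. By Cauchy–Schwarz, their contribution to every integral below is exponentially small.

Let $X_I=\prod_{r\in I}Q_{l_r}$. For $I'\subset I$, let $\mathcal C_{I'}$ be the nested commutator $[\cdots[Q_k^\dagger,Q_{l_r}],\cdots]$ over $r\in I'$. Moving $Q_k^\dagger$ to the left in the identity $X_IQ_k^\dagger\psi'=0$ gives

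$$Q_k^\dagger X_I\psi'=\sum_{\emptyset\ne I'\subset I}(-1)^{|I'|-1}\,\mathcal C_{I'}X_{I\setminus I'}\psi' .$$

Each $\mathcal C_{I'}$ is a one-body operator. Order its derivatives to the left, where they act as $\bar z$ between LLL states. Every contraction of $\partial/R$ with $\zeta$ supplies a factor $R^{-2}$. Thus $\mathcal C_{I'}$ acts as the function $R^{-2|I'|}\sum_if_{I'}(\zeta_i)$, where $f_{I'}$ is a polynomial in $\zeta,\bar\zeta$ with bounded degree and coefficients. In particular,

$$f_{\{r\}}=k\,l_r\,\bar\zeta^{k-1}\zeta^{l_r-1}+O(R^{-2}).$$

We have $N/R^2=2$ and $\int\bar\zeta^{k-1}\zeta^{l-1}d\mu_\circ=\delta_{kl}/k$. On good configurations, single commutators therefore equal $2k\,\delta_{kl_r}+O(\epsilon_N)$, and higher commutators are $O(1/N)$. For any fixed product $Y$ of charge modes, it follows that

$$\langle Q_kY\psi|X_I\psi'\rangle=2k\sum_{r:\,l_r=k}\langle Y\psi|X_{I\setminus\{r\}}\psi'\rangle+O(\epsilon_N)\Big(1+\|Y\psi\|\sum_{I'\ne\emptyset}\|X_{I\setminus I'}\psi'\|\Big).$$

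We induct on the larger of the two numbers of factors, which by symmetry we may place on the left. The norms in the error term contain fewer factors and are bounded by the induction hypothesis. The main term is Wick's recursion, whose solution is (14). ∎

For the ground state with $M$ components and one level each, the same proof gives (14) with $2k$ replaced by $kM/(M-1)$.

*Experimental signature.* The $Q_k$ are multipole moments of the cloud and can be read from images that do not resolve spin. By Theorem 4, their distribution in $\Psi_0$ tends to that of independent complex Gaussians with $\langle|Q_k|^2\rangle=2k$. For small clouds, Eq. (9) gives the exact sum rule

$$\Big\langle\Big|\sum_iz_i^2\Big|^2\Big\rangle=4L_z+2N=N^2+2N .$$

Reference [3] proposed pair correlations as a way to tell $\Psi_0$ from a non-Abelian competitor. In fact, the spin-summed pair distribution distinguishes $\Psi_0$ from every other LLL state of $N$ two-component bosons. It determines $\langle L_z\rangle$, as well as each $\|Q_k^\dagger\psi\|^2=\langle|Q_k|^2\rangle-\langle[Q_k^\dagger,Q_k]\rangle$. A state with the same pair distribution as $\Psi_0$ is therefore annihilated by all $Q_k^\dagger$. By Steinberg's theorem [15], every such polynomial has the form $F(\partial)\Delta$. Antisymmetrizing $F$ within each component shows that the state is a combination of the $\Psi_S$. Among these, only $\Psi_0$ reaches $L_z=N^2/4$.

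*Conclusions.* The exactly projected reversed-flux states are uniform droplets at their nominal filling. For the bosonic IQH state, the microscopic inner product gives a forward charge mode of level 2 and a backward spin mode of level 1. The spin level is established at mesoscopic amplitude, and the inner products of single spin quanta remain open. We also make no claim about the gap or the edge velocities of the contact Hamiltonian.

**References**

[1] Y.-M. Lu and A. Vishwanath, Phys. Rev. B **86**, 125119 (2012); T. Senthil and M. Levin, Phys. Rev. Lett. **110**, 046801 (2013).

[2] S. Furukawa and M. Ueda, Phys. Rev. Lett. **111**, 090401 (2013); Y.-H. Wu and J. K. Jain, Phys. Rev. B **87**, 245123 (2013); N. Regnault and T. Senthil, Phys. Rev. B **88**, 161106 (2013).

[3] T. Graß, D. Raventós, M. Lewenstein, and B. Juliá-Díaz, arXiv:1310.3709.

[4] O. Liabøtrø and M. L. Meyer, arXiv:1701.04278.

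[5] M. Nakagawa and S. Furukawa, arXiv:1701.01127.

[6] T.-S. Zeng, arXiv:2612.21263.

[7] J. Dubail, N. Read, and E. H. Rezayi, arXiv:1207.7119.

[8] X. Hu, D. Xiao, and Y. Ran, Phys. Rev. B **109**, 245125 (2024).

[9] B. A. Bernevig and F. D. M. Haldane, Phys. Rev. Lett. **100**, 246802 (2008); E. Ardonne and N. Regnault, arXiv:1107.2232. For the extreme monomials of resultants, see I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky, Adv. Math. **84**, 237 (1990).

[10] I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987).

[11] J. K. Jain, Phys. Rev. B **40**, 8079 (1989).

[12] D. Chafaï, A. Hardy, and M. Maïda, arXiv:1610.00980.

[13] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Secs. I.3 and I.4.

[14] S. Iso, D. Karabali, and B. Sakita, Phys. Lett. B **296**, 143 (1992); A. Cappelli, C. A. Trugenberger, and G. R. Zemba, Nucl. Phys. B **396**, 465 (1993).

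[15] R. Steinberg, Trans. Amer. Math. Soc. **112**, 392 (1964).
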